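\documentclass[11pt]{article}

\usepackage{amsmath, amsfonts, amssymb}
\usepackage[a4paper]{geometry}

\numberwithin{equation}{section}

\newcommand{\ra}{{\:\longrightarrow\:}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\fin}{\hfill$\blacksquare$}

\begin{document}

\begin{center}
{\LARGE\bf
A short proof of the submersion theorem for\\[3mm] locally conformally K\"ahler manifolds}\\[6mm]
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A theorem of Ornea, Parton and Vuletescu concerns compact locally conformally K\"ahler manifolds with a holomorphic submersion that has a positive-dimensional fiber of K\"ahler type. It states that such a manifold is globally conformally K\"ahler or a finite quotient of a Vaisman manifold. We prove it by normalizing the conformal factor and integrating along the fibers. The proof treats curves of all genera at once, and it writes down the Vaisman metric on the manifold itself, so that no finite cover is needed.
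\end{abstract}

\section{Introduction and statement of results}

Let $(X,J,g)$ be a connected Hermitian manifold of complex dimension at least $2$, with fundamental form $\omega=g(J\cdot,\cdot)$. The metric is {\em locally conformally K\"ahler} (LCK) if
$$d\omega=\theta\wedge\omega,\qquad d\theta=0,$$
for a real one-form $\theta$, the {\em Lee form}. Replacing $\omega$ by $e^{-f}\omega$ replaces $\theta$ by $\theta-df$. The metric is {\em globally conformally K\"ahler} (GCK) if $\theta$ is exact, and {\em Vaisman} if $\theta$ is non-zero and parallel. A complex manifold is {\em of K\"ahler type} if it carries some K\"ahler metric.

Suppose that $X$ is compact and has a holomorphic submersion with a positive-dimensional fiber of K\"ahler type. The main theorem of Ornea, Parton and Vuletescu \cite{opv} says that an LCK metric on $X$ is then GCK, unless $X$ is biholomorphic to a finite quotient of a Vaisman manifold.

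Their proof (we refer throughout to the arXiv version of June 2012) is divided according to the fiber. Fibers of dimension at least $2$ are handled by a theorem of Vaisman \cite{va1} and a ``lemma on fibrations'' going back to \cite{ovv1}. For curves of genus at least $2$ it appeals to uniformization; see the Remark in Section 2 on this case. For elliptic curves it uses the $j$-invariant and the Fischer--Grauert theorem to pass to a finite cover which is a principal bundle. Two theorems on LCK potentials \cite{ov1,ov2} then show that this cover is a deformation of a Vaisman manifold. Istrati's later criterion on torus actions \cite{is} shortens this last step and gives a Vaisman metric on the principal bundle itself. The account in \cite[\S 37.2]{book} also passes to a principal bundle.

The purpose of this note is to give a direct proof, which also yields a sharper statement.

\bigskip

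\noindent{\bf Theorem.} {\em Let $\pi:X\ra B$ be a holomorphic submersion of compact connected complex manifolds. Suppose that its fibers have positive dimension and that one of them is of K\"ahler type. Let $g$ be an LCK metric on $X$ which is not GCK. Then $X$ carries a Vaisman metric whose Lee form is cohomologous to that of $g$. Moreover, $B$ is of K\"ahler type and the connected components of the fibers are elliptic curves.}

\bigskip

The idea is to rescale $g$ so that $\theta$ is harmonic on each fiber and all fibers have the same volume. Then either $\theta=0$, or $-dJ\theta$ is the pull-back of a K\"ahler form on $B$ and $\theta\wedge J\theta-dJ\theta$ is a Vaisman metric. We use Stokes' and Ehresmann's theorems, the maximum principle, and textbook facts on harmonic one-forms and compact curves. The proof quotes no result of LCK geometry, and it needs no uniformization, moduli of elliptic curves, holomorphic local triviality or torus action.

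Several ingredients are borrowed. Step {\bf 1)} below is the lemma on fibrations, proved by a fiber integral as in \cite[\S 4]{ovv2}. Step {\bf 2)} is the usual proof of Vaisman's theorem \cite{va1}. The first half of Step {\bf 3)} is Griffiths' argument for the theorem of the fixed part \cite{gr}, written with differential forms. Its second half is close to Istrati's construction of an LCK potential on $M$ from an LCK metric on the product of $M$ with a compact curve \cite{is}. The expression $\theta\wedge J\theta-dJ\theta$ is the classical shape of a Vaisman metric \cite{va2}. What we add is that one normalization serves all these steps and produces a K\"ahler form on $B$ with exact pull-back. This form determines the genus of the fibers and supplies the Vaisman metric.

The two applications made in \cite{opv} follow at once. The first is due to Tsukada \cite{ts}, and both are now special cases of Stanciu's theorem on products \cite{st}.

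\bigskip

\noindent{\bf Corollary 1.} {\em There is no LCK metric on a product of two compact regular Vaisman manifolds.}

\bigskip

\noindent{\bf Corollary 2.} {\em If $Y$ is a compact complex manifold not of K\"ahler type and $K$ is a compact K\"ahler manifold of positive dimension, there is no LCK metric on $Y\times K$.}

\section{Proof of the Theorem}

We may assume that the fibers are connected. Indeed, by Ehresmann's theorem their components are the fibers of a holomorphic submersion onto a finite unramified cover of $B$, and a K\"ahler form on that cover gives one on $B$ by summing over the sheets. Let $k\geq 1$ be the complex dimension of the fibers, and let $F_0$ be a fiber of K\"ahler type.

We let $J$ act on $(p,q)$-forms as multiplication by $i^{q-p}$. Thus $dJdf=2i\partial\bar\partial f$ for a function $f$, and a real one-form $\alpha$ on an $r$-dimensional Hermitian manifold satisfies
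\begin{equation}\label{pos}
\alpha\wedge J\alpha\geq 0,\qquad \alpha\wedge J\alpha\wedge\omega^{r-1}=\tfrac1r\,|\alpha|^2\,\omega^r .
\end{equation}
We write $\pi_*$ for integration along the fibers. It commutes with $d$ and $J$; its standard properties are listed in Appendix A. Finally, put
$$\rho=-dJ\theta .$$
This real exact form has type $(1,1)$, because $\theta$ is locally exact. The Leibniz rule gives
\begin{align}
d(\theta\wedge J\theta)&=\theta\wedge\rho,\label{id1}\\
d(J\theta\wedge\omega^p)&=(p\,\theta\wedge J\theta-\rho)\wedge\omega^p.\label{id2}
\end{align}

Using a partition of unity, fix an auxiliary Hermitian metric $h$ on $X$ whose restriction to $F_0$ is K\"ahler.

\bigskip

\noindent{\bf Lemma.} {\em After a conformal change of $g$, the form $\theta|_F$ is $h|_F$-harmonic for every fiber $F$, and $\pi_*(\omega^k)=1$.}

\medskip

\noindent{\bf Proof.} On each fiber $F$ there is a unique function $f_F$ of mean zero such that $\theta|_F-df_F$ is harmonic. These functions form a smooth function $f$ on $X$ (Appendix B). Replace $\omega$ by $e^{-f}\omega$ to obtain the first property. Then multiply the new $\omega$ by the pull-back of the positive function $(\pi_*(\omega^k))^{-1/k}$. This gives the second property and leaves every $\theta|_F$ unchanged. \fin

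\bigskip

\noindent{\bf Proof of the Theorem.} Normalize $g$ as in the Lemma. Since $g$ is not GCK, $\theta$ is not identically zero. On a compact K\"ahler manifold $J$ preserves harmonic forms, and harmonic forms are closed. Hence
\begin{equation}\label{fib}
\rho|_F=0\quad\text{whenever $h|_F$ is K\"ahler.}
\end{equation}
This applies to $F_0$, and to every fiber if $k=1$. We establish in turn:
\begin{enumerate}
\item[{\bf 1)}] There is no fiber $F$ with $\theta|_F\equiv 0$.
\item[{\bf 2)}] The fibers are curves.
\item[{\bf 3)}] $\rho=\pi^*\sigma$ for a K\"ahler form $\sigma$ on $B$.
\item[{\bf 4)}] The fibers have genus one, and $\rho+\theta\wedge J\theta$ defines a Vaisman metric with Lee form $\theta$.
\end{enumerate}

For {\bf 1)}, suppose that $\theta$ restricts to zero on one fiber. By Ehresmann's theorem and the connectedness of $B$, any loop in another fiber is homotopic in $X$ to a loop in this one. So $\theta$ is exact on every fiber and, being harmonic there, restricts to zero on every fiber. As $\theta$ is closed, it is a pull-back $\pi^*\eta$. Then
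$$0=d\pi_*(\omega^k)=k\,\pi_*(\pi^*\eta\wedge\omega^k)=k\eta,$$
so $\theta\equiv 0$, a contradiction.

\medskip

For {\bf 2)}, integrate \eqref{id2} over $F_0$ with $p=k-1$. By Stokes' theorem and \eqref{fib},
$$(k-1)\int_{F_0}\theta\wedge J\theta\wedge\omega^{k-1}=0 .$$
The integral is positive by {\bf 1)} and \eqref{pos}. Hence $k=1$, and $m=\dim_\C B\geq 1$.

\medskip

For {\bf 3)}, consider the function $N=\pi_*(\theta\wedge J\theta)$ on $B$. By \eqref{id1} and $J\rho=\rho$, we have $JdN=\pi_*(J\theta\wedge\rho)$. Therefore
\begin{equation}\label{psh}
2i\partial\bar\partial N=\pi_*(-\rho\wedge\rho).
\end{equation}
Let $D\subset B$ be an embedded holomorphic disc with coordinate $t$, and let $(t,z)$ be local coordinates on the complex surface $S=\pi^{-1}(D)$. By \eqref{fib}, the form $\rho|_S$ has no $dz\wedge d\bar z$ term:
$$\rho|_S=i\,(a\,dt\wedge d\bar t+c\,dt\wedge d\bar z+\bar c\,dz\wedge d\bar t\,).$$
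Consequently
$$-(\rho\wedge\rho)|_S=2|c|^2\,(i\,dt\wedge d\bar t\,)\wedge(i\,dz\wedge d\bar z)\geq 0 .$$
By \eqref{psh}, $N$ is plurisubharmonic, hence constant since $B$ is compact. Using \eqref{psh} again, we get $c\equiv0$. This means that $\rho(v,w)=0$ whenever $v$ is vertical and $w$ is tangent to $S$. Every tangent vector of $X$ is tangent to some such $S$, so $\iota_v\rho=0$ for all vertical $v$. As $\rho$ is closed, $\rho=\pi^*\sigma$ for a closed real $(1,1)$-form $\sigma$ on $B$.

To see that $\sigma$ is positive, start from $\pi_*\omega=1$ and apply $d$, then $J$, then $d$. With \eqref{id2} for $p=1$, this gives successively
$$\pi_*(\theta\wedge\omega)=0,\qquad \pi_*(J\theta\wedge\omega)=0,\qquad \pi_*\big((\theta\wedge J\theta-\rho)\wedge\omega\big)=0 .$$
Since $\pi_*(\rho\wedge\omega)=\sigma\cdot\pi_*\omega=\sigma$, the last equation reads
$$\sigma=\pi_*(\theta\wedge J\theta\wedge\omega).$$
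Take $D$ and $S$ as above. By \eqref{pos}, the top-degree form $(\theta\wedge J\theta\wedge\omega)|_S$ is non-negative, and by {\bf 1)} it is positive at some point of each fiber. So $\sigma|_D>0$ for every $D$, and $\sigma$ is a K\"ahler form.

\medskip

For {\bf 4)}, let $\gamma$ be a closed two-form representing the first Chern class of the vertical line bundle $\ker d\pi$. Its integral over any fiber $F$ is the Euler characteristic $\chi(F)$. Since $\rho$ is exact and $m\geq1$,
$$0=\int_X\rho^m\wedge\gamma=\chi(F)\int_B\sigma^m .$$
Thus every fiber $F$ has genus one. The $(1,0)$-form $(\theta+iJ\theta)|_F$ is closed by \eqref{fib}, hence holomorphic, and it is non-zero by {\bf 1)}. On a curve of genus one such a form has no zeros. So $\theta$ and $J\theta$ restrict to a coframe on each fiber. If $g_B$ is the K\"ahler metric of $\sigma$, it follows that
$$g'=\pi^*g_B+\theta\otimes\theta+J\theta\otimes J\theta$$
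is a Hermitian metric on $X$, with fundamental form $\omega'=\rho+\theta\wedge J\theta$. By \eqref{id1}, we have $d\omega'=\theta\wedge\rho=\theta\wedge\omega'$. Hence $g'$ is LCK with Lee form $\theta$.

The $g'$-dual of $\theta$ is the vertical vector field $\xi$ with $\theta(\xi)=1$ and $(J\theta)(\xi)=0$. Being vertical, $\xi$ preserves $\pi^*g_B$. Cartan's formula gives $\mathcal L_\xi\theta=0$ and $\mathcal L_\xi (J\theta)=-\iota_\xi\rho=0$. So $\xi$ is a Killing field of $g'$, which means that $\nabla^{g'}\theta$ is skew-symmetric. It is also symmetric, since $d\theta=0$. Therefore $\nabla^{g'}\theta=0$, and $g'$ is Vaisman. \fin

\bigskip

\noindent{\bf Remark.} The compactness of $B$, used in {\bf 3)} and {\bf 4)}, is needed to exclude fibers of higher genus. Let $C$ be a compact curve of genus at least $2$, with a K\"ahler form $\omega_C$ and a real harmonic one-form $\alpha\neq0$. On the universal cover $\tilde C$, write $\alpha=-d\log|w|^2$ with $w$ holomorphic and nowhere zero. Deck transformations multiply $w$ by constants. If $t$ is the coordinate on $\C$, then
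$$\Omega=|w|^2\omega_C+i\partial\bar\partial|tw|^2$$
is a K\"ahler form on $\tilde C\times\C$, and $|w|^{-2}\Omega$ descends to an LCK form on $C\times\C$. Its Lee form $\alpha$ is not exact on the fibers of $C\times\C\ra\C$. So uniformizing a single fiber, as in case 2) of the proof in \cite{opv}, cannot by itself show that the Lee class vanishes on it.

\bigskip

\noindent{\bf Proof of Corollary 1.} Regularity means that the canonical foliation of each factor consists of the fibers of a holomorphic submersion, and these are elliptic curves \cite{va2}. The product thus has a holomorphic submersion whose fibers are two-dimensional complex tori. By the Theorem, an LCK metric on it would be GCK, and both factors would be of K\"ahler type. This is impossible, because compact Vaisman manifolds have odd first Betti number \cite{va2,book}. \fin

\bigskip

\noindent{\bf Proof of Corollary 2.} A GCK metric on $Y\times K$ would make the submanifold $Y\times\{\mathrm{pt}\}$ of K\"ahler type. Any other LCK metric would make $Y$ of K\"ahler type by the Theorem, applied to $Y\times K\ra Y$. \fin

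\section{Appendix on fiber integrals and harmonic forms}

This section records the standard facts used above. Here $\pi:X\ra B$ is a proper holomorphic submersion with connected fibers of complex dimension $k$.

\medskip

\noindent{\bf A.} The fiber integral of a smooth form $\alpha$ on $X$ is the smooth form $\pi_*\alpha$ on $B$ characterized by
$$\int_B\beta\wedge\pi_*\alpha=\int_X\pi^*\beta\wedge\alpha$$
for all compactly supported forms $\beta$ on $B$. From this and Stokes' theorem,
$$\pi_*(\pi^*\beta\wedge\alpha)=\beta\wedge\pi_*\alpha,\qquad d\pi_*\alpha=\pi_*d\alpha .$$
If $\alpha$ is supported in a holomorphic chart in which $\pi(t,z)=t$, one computes $\pi_*\alpha$ by keeping the terms that contain all the $dz_j$ and $d\bar z_j$ and integrating in $z$. So $\pi_*$ lowers the bidegree by $(k,k)$, and therefore commutes with $J$. It also commutes with restriction to a complex submanifold $D\subset B$ and its preimage. A non-negative top-degree form on $\pi^{-1}(D)$ has a non-negative fiber integral, which vanishes at $b\in D$ only if the form vanishes at all points of $\pi^{-1}(b)$.

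We also used that a closed form $\alpha$ with $\iota_v\alpha=0$ for all vertical $v$ is a pull-back. By Cartan's formula such a form is invariant under vertical flows, and it descends because the fibers are connected.

\medskip

\noindent{\bf B.} The function $f$ in the Lemma is smooth for the following reason. Over a small ball $U\subset B$, identify $\pi^{-1}(U)$ smoothly with $U\times F$. Then $h$ and $\theta$ give metrics $h_b$ and closed forms $\theta_b$ on $F$ that depend smoothly on $b\in U$. For every integer $s\geq0$, the operators
$$P_bu=d_b^*du+\int_Fu\,\vol_b$$
form a smooth family of isomorphisms of Sobolev spaces $W^{s+2,2}(F)\ra W^{s,2}(F)$. Inversion of operators is smooth, so $f_b=P_b^{-1}(d_b^*\theta_b)$ depends smoothly on $b$ in every Sobolev norm. It is therefore a smooth function on $U\times F$. Integrating the equation $P_bf_b=d_b^*\theta_b$ over $F$ shows that $f_b$ has mean zero, and then that $d_b^*(\theta_b-df_b)=0$. Thus $f_b$ is the function chosen in the Lemma.

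\end{document}
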